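\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Simple congruences without Tate cycles]{Simple congruences for quotients of Eisenstein series without Tate cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dewar proved that a non-constant series $E_2^rE_4^sE_6^t$, with $r\geq 0$ and $s,t\in\Z$, has no simple congruence modulo a prime $\ell>2r+8|s|+12|t|+21$. We give a short proof with the same bound. The analysis of Tate cycles is replaced by a divisibility argument in a polynomial ring in two variables.
\end{abstract}

\maketitle

\section{Introduction}

A power series $\sum a(n)q^n$ is said to have a \emph{simple congruence} at $c$ modulo a prime $\ell$ if $a(n)\equiv 0\pmod\ell$ whenever $n\equiv c\pmod \ell$. The classical examples are Ramanujan's congruences for the partition function modulo $5$, $7$ and $11$. By work of Kiming and Olsson~\cite{KO} and of Ahlgren and Boylan~\cite{AB}, the partition function has no others. Non-existence theorems for further families are due to Sinick~\cite{Sin}, Dewar~\cite{Dew4}, Hanson and Smith~\cite{HS} and Wang~\cite{Wang}, among others.

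We are concerned with the Eisenstein series
\begin{gather*}
E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n,\qquad E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\\
E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n,
\end{gather*}
where $\sigma_m(n)=\sum_{d\mid n}d^m$. Berndt and Yee~\cite{BY} showed that several of their quotients, such as $1/E_4$ and $E_2/E_6$, have coefficients divisible by powers of $3$ along the progression $3n+2$. Dewar then bounded the primes at which anything similar can happen.

\begin{thm}[Dewar {\cite[Theorem 1.1]{Dew}}]\label{main}
Let $r,s,t$ be integers, not all zero, with $r\geq0$. Every prime $\ell$ modulo which $E_2^rE_4^sE_6^t$ has a simple congruence satisfies
\[
\ell\leq 2r+8|s|+12|t|+21.
\]
\end{thm}

\begin{rem}
Sharper forms of the bound are recorded in Remark~\ref{sharper}. Remark~\ref{negative} treats $r<0$, and in particular $1/E_2$, the one quotient from Berndt and Yee's list that is left out in~\cite{Dew}.
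\end{rem}

The only earlier proof of Theorem~\ref{main} that we know is Dewar's. It follows the filtration of a modular form around its Tate cycle. Using Jochnowitz's description of these cycles~\cite{Joc}, it counts the low points, finds the exact size of each fall, and derives inequalities which are applied in four cases. Trivial cycles are excluded by an elimination involving the coefficients of $q$ and $q^2$.

Our proof needs no information about the shape of the cycle. A simple congruence makes one derivative of a polynomial divisible by a high power of the Hasse invariant. We cancel derivatives from this divisibility and compare weights. A logarithmic derivative takes the place of the elimination, and the only Fourier coefficient we evaluate is the constant term.

Several ingredients come from earlier work. From~\cite{Dew} we keep the auxiliary form $E_{\ell+1}^rE_4^{\ell+s}E_6^{\ell+t}$, the reason that the Hasse invariant does not divide it, the role of the sign of $r+4s+6t$, and the use of non-negativity of weights. Lemma~\ref{half} is the argument of Kiming and Olsson~\cite{KO}; see also \cite[Lemma 2.3]{Dew} and, for the homogeneous form used here, \cite[(2.4)]{Wang}. The derivation $D$ is, up to a constant, the operator of Katz~\cite{Katz}, and Lemma~\ref{cancel} is a polynomial form of the basic filtration rule of Serre and Swinnerton-Dyer. We prove everything we use, apart from Ramanujan's differential equations and the standard Theorem~\ref{SD}, on which~\cite{Dew} also rests.

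These two inputs are stated in Section~\ref{prelim}. Section~\ref{div} contains three short lemmas, and Theorem~\ref{main} is deduced from them in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

Fix a prime $\ell=2h+1\geq5$. Grade the polynomial ring $\F_\ell[Q,R]$ by giving $Q$ weight $4$ and $R$ weight $6$. A homogeneous polynomial will be called a \emph{form}. The \emph{expansion} of a polynomial $G$ is $G(E_4,E_6)\in\F_\ell[[q]]$. Writing the normalized Eisenstein series $E_{\ell-1}$ and $E_{\ell+1}$ as polynomials in $E_4$ and $E_6$ and reducing modulo $\ell$, we obtain a form $A$ of weight $\ell-1$ (the Hasse invariant) and a form $B$ of weight $\ell+1$.

\begin{thm}[Swinnerton-Dyer {\cite[Section 3, Theorem 2]{SD}}]\label{SD}
The expansions of $A$ and $B$ are $1$ and $E_2$. The polynomial $A$ is squarefree and coprime to $B$. A polynomial has expansion $0$ exactly when it is a multiple of $A-1$.
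\end{thm}

The last assertion has two consequences. Since no non-zero multiple of $A-1$ is homogeneous, a form is determined by its weight and its expansion. Since multiplication by $A-1$ preserves weights modulo $\ell-1$, a sum of forms with expansion $0$ still has expansion $0$ if we keep only the terms whose weights lie in one class modulo $\ell-1$.

Let $\Theta=q\frac{d}{dq}$. Ramanujan's equations~\cite{Ram} read
\[
12\Theta E_2=E_2^2-E_4,\qquad 3\Theta E_4=E_2E_4-E_6,\qquad 2\Theta E_6=E_2E_6-E_4^2.
\]
Define a derivation $D$ of $\F_\ell[Q,R]$ by
\begin{equation}\label{defD}
DQ=4(BQ-AR),\qquad DR=6(BR-AQ^2).
\end{equation}
It raises weights by $\ell+1$ and acts on expansions as $12\Theta$. Comparing weights and expansions gives
\begin{equation}\label{DAB}
DA=0,\qquad DB=B^2-A^2Q.
\end{equation}

\section{Divisibility by the Hasse Invariant}\label{div}

The first lemma produces a divisibility by $A$, and the second removes derivatives from it.

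\begin{lem}\label{half}
If the expansion of a form $F$ has a simple congruence at $c\not\equiv0\pmod\ell$, then $D^{h+1}F=\pm A^{h+1}DF$.
\end{lem}

\begin{proof}
Let $F$ have weight $k$ and expansion $\sum b(n)q^n$. For $x\in\F_\ell$ we have $\sum_{i=1}^{\ell-1}x^i=0$ unless $x=1$. Therefore $\sum_{i=1}^{\ell-1}(12c)^{-i}D^iF$ has expansion
\[
\sum_n b(n)\sum_{i=1}^{\ell-1}(n/c)^i\,q^n=0.
\]
The weight of $D^iF$ is $k+2i$ modulo $\ell-1$, so the terms in the class of $k+2$ are those with $i=1$ and $i=h+1$. Keeping only these, we see that $D^{h+1}F$ and $-(12c)^hA^{h+1}DF$ have the same expansion. They also have the same weight, because $h(\ell+1)=(h+1)(\ell-1)$. Hence they are equal, and $(12c)^h=\pm1$ in $\F_\ell$.
\end{proof}

\begin{lem}\label{cancel}
Let $G$ be a form whose weight is congruent to $k$ modulo $\ell$, where $0<k<k+j\leq\ell$. If $A\mid D^jG$, then $A\mid G$.
\end{lem}

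\begin{proof}
By~\eqref{defD} and the product rule, $D$ acts modulo $A$ on a form of weight $m$ as multiplication by $mB$. As $D^iG$ has weight $k+i$ modulo $\ell$,
\[
D^jG\equiv k(k+1)\cdots(k+j-1)\,B^jG \pmod A.
\]
The scalar is non-zero in $\F_\ell$, and $B$ is coprime to $A$.
\end{proof}

We also need to know that the identity of Lemma~\ref{half} is not just $0=0$.

\begin{lem}\label{nonzero}
Let $\ell\geq17$ and let $F=B^xQ^yR^z$, where $x,y,z\geq0$ are not all divisible by $\ell$. Then $D^jF\neq0$ for every $j\geq1$.
\end{lem}

\begin{proof}
By~\eqref{defD} and~\eqref{DAB},
\[
BQR\,\frac{DF}{F}=(x+4y+6z)B^2QR-AB(4yR^2+6zQ^3)-xA^2Q^2R.
\]
Suppose that this vanishes. Note that $A$ is coprime to $B$ and divides no non-zero form of weight at most $12$. Reducing modulo $A$ thus gives $x+4y+6z=0$ in $\F_\ell$. Dividing by $A$ and reducing again gives $4yR^2+6zQ^3=0$. So $\ell$ divides $y$, $z$ and $x$, contrary to hypothesis.

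Hence $DF\neq0$, and the expansion of $F$ contains a non-zero term $b(n)q^n$ with $\ell\nmid n$. No power of $12\Theta$ kills this term.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Suppose that $E_2^rE_4^sE_6^t$ has a simple congruence at $c$ modulo a prime $\ell=2h+1$ exceeding the stated bound, so that
\begin{equation}\label{large}
h\geq r+4|s|+6|t|+11.
\end{equation}
The constant term is $1$, so $c\not\equiv0\pmod\ell$. Put
\[
w=r+4s+6t,\qquad F=B^rQ^{\ell+s}R^{\ell+t}.
\]
Then $F$ is a form of weight $(r+10)\ell+w$. Its expansion is $E_2^rE_4^sE_6^t$ times $(E_4E_6)^\ell\in\F_\ell[[q^\ell]]$, and so inherits the congruence. By Lemma~\ref{half},
\begin{equation}\label{key}
A^{h+1}\mid D^{h+1}F.
\end{equation}

\smallskip
\noindent\emph{Case 1: $w>0$.} Since $w\leq h$, Lemma~\ref{cancel} applies with $k=w$ and $j=h+1$ and gives $A\mid F$. Being squarefree and coprime to $B$, the form $A$ must then divide $QR$. This is impossible because $\ell-1>10$.

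\smallskip
\noindent\emph{Case 2: $w\leq0$.} The form $G=D^{1-w}F$ is non-zero by Lemma~\ref{nonzero}. Its weight is
\[
(r+10)\ell+w+(1-w)(\ell+1)=(11-4s-6t)\ell+1.
\]
By~\eqref{large} this is less than $h\ell+h$, which is the weight of $A^{h+1}$. We can therefore write $G=A^vH$, where $0\leq v\leq h$ and $H$ is a form not divisible by $A$. The weight of $H$ is $v+1$ modulo $\ell$. Since $DA=0$, it follows from~\eqref{key} that $A^{h+1}$ divides
\[
D^{|w|}\bigl(D^{h+1}F\bigr)=D^hG=A^vD^hH.
\]
Hence $A\mid D^hH$. Now Lemma~\ref{cancel}, with $k=v+1$ and $j=h$, gives $A\mid H$. This contradiction completes the proof. \qed

\medskip
The following two remarks are supplements and play no part in the proof above.

\begin{rem}\label{sharper}
Neither case uses all of~\eqref{large}. In Case~1 the exponents of $Q$ and $R$ may be any non-negative integers congruent to $s$ and $t$ modulo $\ell$, and we need only $\ell>11$ and $w\leq h$. In Case~2 we need only $\ell>\max\{|s|,|t|\}$ and $h\geq 11-4s-6t$; as $w\leq0$, the latter implies $h\geq r+11$. A simple congruence therefore forces
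\[
\ell\leq
\begin{cases}
\max\{11,\ 2w-1\}&\text{if } w>0,\\
\max\{|s|,\ |t|,\ 21-8s-12t\}&\text{if } w\leq0.
\end{cases}
\]
Compare \cite[Remark 4.1]{Dew}.
\end{rem}

\begin{rem}\label{negative}
If $r<0$ and $s,t\in\Z$, then $E_2^rE_4^sE_6^t$ has no simple congruence modulo a prime $\ell>\max\{13,2|r|\}$. To see this, we count factors of $B$ instead of $A$. Put $e=\ell+r$, so that $h<e<\ell$, and let $F=B^eM$, where $M$ is a monomial in $Q$ and $R$ with exponents congruent to $s$ and $t$ modulo $\ell$. By~\eqref{DAB} and the product rule,
\[
D^{h+1}F\equiv e(e-1)\cdots(e-h)\,(-A^2Q)^{h+1}B^{e-h-1}M \pmod{B^{e-h}}.
\]
Given a simple congruence, Lemma~\ref{half} applies to $F$ as before. It makes the left side a multiple of $DF$, hence of $B^{e-1}$, hence of $B^{e-h}$. Thus $B\mid Q^{h+1}M$, so $B$ is a constant times a monomial, and therefore $B\mid QR\cdot DB$. Using~\eqref{DAB} once more we get $B\mid Q^2R$, which is impossible because $\ell+1>14$.
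\end{rem}

\end{document}
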